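\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\widehat O}
\newcommand{\Ot}{\widetilde O}

\title{Batch range mode below the exponent $5-\sqrt{13}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve exact Batched Range Mode, for an array of length $n$ and $Q$ intervals, in deterministic worst-case time
\[
(n+Q)^{\tau+o(1)},\qquad \tau=1.39438.
\]
The best previous exponent, due to di Gravina, is $5-\sqrt{13}=1.394448\ldots$. The gain is numerically small, and it uses the same bound on rectangular matrix multiplication. We snap each interval to two nested grids, so that only the colors occurring near an endpoint need the finer one. Removing the false modular matches of these colors reduces to a sparse collection of set-disjointness questions. We hash the questions deterministically into selected entries of thin matrix products. A pruned Coppersmith--Winograd algorithm computes these entries in polynomially less time than it takes to write the products down.
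\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of Batched Range Mode consists of an array of colors and a list of intervals, all known in advance. For each interval we must find a color that occurs in it most often. We make no assumption about the colors or the intervals.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for an array of length $n$ and $Q$ nonempty intervals, reports the mode frequency and the smallest mode of every interval in worst-case time
\[
(n+Q)^{\tau+o(1)},\qquad \tau=1.39438<5-\sqrt{13}.
\]
\end{theorem}

\paragraph{Previous work.}
Vassilevska Williams and Xu~\cite{VX} obtained an exponent below $3/2$ through structured min-plus products. Faster monotone products~\cite{GPVX,CDXZ,Durr} lowered it, and Jin, Park, Saha, and Xu~\cite{JPSX} removed the randomness from the fastest of them. The closest work is that of di Gravina~\cite{dG}. It reaches $5-\sqrt{13}$ using Uzna\'nski's rectangular extension~\cite{Uzn} of the bound $\omega\le9/4$~\cite{OAI}. We reuse its product theorem, its region records, and its reductions from range mode to threshold queries and from those to min-plus products.

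Our other main source is the discovery of Alman and Vassilevska Williams~\cite{AV} that a sparse set of entries of a thin matrix product can be computed faster than the whole product. They prune a recursive algorithm built on an identity of Sch\"onhage. Their argument was simplified in~\cite{KL} and extended to inner exponent $0.172$ in~\cite{Maj}. Thicker products and an application to the min-max product are treated in~\cite{Beyond,MinMax}. We need explicit constants at inner exponent about $0.258$. We obtain them by applying the same pruning idea to the Coppersmith--Winograd construction~\cite{CW}, with parameters close to those of Coppersmith~\cite{Cop}. We claim no priority for the existence of some saving at this shape.

\paragraph{The product used here.}
Write $N=\max(2,n+Q)$. The exponent of~\cite{dG} is attained at frequencies near $\sqrt N$, where three costs are equal. Scanning the ends of the queries costs $ND$ for a grid of spacing $D$. Counting matches modulo a number of size $P$ costs $P$ matrix products on the grid. Removing the false matches costs $N^{3/2}/P$.

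We use a modulus that is too small for all false matches to be removed in time. A coarser grid accounts for every color that does not occur close to an endpoint of the query. Only the remaining \emph{marked} colors need the fine grid, and they cause few false matches. To locate these, we stop refining the regions early, while a region still contains several queries and several occurrences of its color. We then ask whether any of those queries ends near any of those occurrences. This is a set-disjointness question, and we answer all such questions together faster than by scanning the sets.

\paragraph{Model and notation.}
The machine is a word-RAM with words of $O(\log N)$ bits, and each color identifier fits in a word. The symbols $\Ot$ and $\Oh$ hide factors $(\log N)^{O(1)}$ and $N^{o(1)}$. A running time $N^{\tau+o(1)}$ means that each $\eps>0$ admits an algorithm with time $O_\eps(N^{\tau+\eps})$. All dimensions and integers below are $N^{O(1)}$ in magnitude. We assume that $N$ exceeds a suitable constant. Terminating decimals used as parameters are exact rationals, and powers of $N$ used as sizes are rounded down.

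\section{A monotone product with small variation inside blocks}\label{sec:product}

Call $A\in\{0,\ldots,R\}^{a\times r}$ and $B\in\{0,\ldots,R\}^{r\times b}$ a \emph{monotone pair} if $A_{ic}$ is nondecreasing in $i$ and $B_{cj}$ is nondecreasing in $j$. We refer to the inner indices $c$ as colors. Given a set $E$ of $q$ distinct cells, the task is to compute
\[
C^*_{ij}=\min_c\,(A_{ic}+B_{cj}),\qquad (i,j)\in E.
\]
Let $M_0\ge ar+rb+ab$ bound the deterministic cost of an ordinary $a\times r\times b$ product over sufficiently large prime fields.

\begin{theorem}[{\cite[Theorem 2.1]{dG}}]\label{thm:old}
For every monotone pair, the task takes deterministic time $\Oh(T(M_0))$, where
\[
T(M)=M+q+(rR^2M^2)^{1/3}+\sqrt{rR\min(R,\sqrt q)\,M}.
\]
\end{theorem}

We improve on this for the instances that arise at the critical frequencies. Fix $g=0.605465$ and
\[
\Delta=N^{1-g}=N^{0.394535},\quad U=N^{0.117},\quad K=N^{0.488465},\quad P=N^{0.10492},\quad V=N^{0.05}.
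\]
Note that $KU=\Theta(N^g)$. An instance is \emph{blocked} if its rows are partitioned into $O(N^g)$ intervals, called blocks, such that every block $[i_0,i_1]$ satisfies
\begin{equation}\label{eq:blocked}
\sum_c(A_{i_1c}-A_{i_0c})=O(\Delta),\qquad
\#\{(i,j)\in E:i_0\le i\le i_1\}=O(\Delta),
\end{equation}
and its columns have a partition with the symmetric properties for $B$. Let $M_1$ be the analogue of $M_0$ with one row for each row block and one column for each column block.

\begin{theorem}[Blocked product]\label{thm:blocked}
Suppose the instance is blocked, $q=O(N)$, $rR=O(N)$, and $N^{0.49}\le R=O(N^{0.51})$. Then $C^*$ can be computed on $E$ in deterministic time
\[
\Oh\bigl(T(M_1)+PM_0+N^{1.3943791}\bigr).
\]
\end{theorem}

A color $c$ is \emph{marked at row $i$} if column $c$ of $A$ is not constant on the block containing $i$. By \eqref{eq:blocked}, only $O(\Delta)$ colors are marked at any row. A \emph{candidate} is a matrix $C\in\{0,\ldots,4R\}^{a\times b}$ that is nondecreasing in each coordinate. Most of the proof concerns the following verifier.

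\begin{lemma}[Marked verifier]\label{lem:verifier}
Under the hypotheses of Theorem~\ref{thm:blocked}, for any candidate $C$, the counts
\[
e_{ij}=\#\{c\text{ marked at row }i:\ A_{ic}+B_{cj}=C_{ij}\},\qquad(i,j)\in E,
\]
can be computed in deterministic time $\Oh(PM_0+N^{1.3943791})$.
\end{lemma}

\subsection{Strips, regions, and potentials}\label{sec:regions}

Group consecutive row blocks into $O(K)$ \emph{strips}, each of at most $U$ blocks. Let $\lambda$ be the largest power of two not exceeding $R/K$. Thus $1\le\lambda=O(N^{0.021535})$.

For each $t$, add $t\lambda$ to all entries of $A$ and of $C$ in the rows of strip $t$. This preserves monotonicity, the marks, \eqref{eq:blocked}, and every \emph{gap} $A_{ic}+B_{cj}-C_{ij}$. It increases $R$ by a constant factor. Afterwards $\lfloor A_{ic}/\lambda\rfloor$ increases strictly whenever $i$ enters a new strip.

We recall the records of~\cite{dG}. Let $\mu\le R$ be a power of two. A \emph{record at scale $\mu$} is a tuple $\sigma=(c,I,J,z)$ in which
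\begin{itemize}
\item $I=[i_0,i_1]$ is a maximal interval where $\lfloor A_{ic}/\mu\rfloor$ has a constant value $x$;
\item $J=[j_0,j_1]$ is a maximal interval where $\lfloor B_{cj}/\mu\rfloor$ has a constant value $y$;
\item $z$ is an integer with $\lfloor C_{i_0j_0}/\mu\rfloor\le z\le\lfloor C_{i_1j_1}/\mu\rfloor$.
\end{itemize}
Its \emph{region} is $\{(i,j)\in I\times J:\lfloor C_{ij}/\mu\rfloor=z\}$, and its \emph{anchor} is $\delta_\sigma=\mu(x+y-z)$. For a fixed color and scale, the regions partition the grid. At scale $\lambda$, each interval $I$ lies in a single strip.

A record is \emph{active} for a modulus $m$ if some nonzero multiple of $m$ is within $3\mu$ of its anchor. The gap at any cell of the region is within $2\mu$ of the anchor. Hence a \emph{false match}, meaning a triple $(i,j,c)$ whose gap is a nonzero multiple of $m$, lies in an active record at every scale.

Let $\mathcal G_\mu$ be the multiset of the numbers $\delta_\sigma-s$, over all records at scale $\mu$ and all integers $|s|\le3\mu$.

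\begin{lemma}[{\cite[Lemmas 2.2 and 2.4, Sections 2.2--2.3]{dG}}]\label{lem:records}
The following hold for every monotone pair and candidate.
\begin{enumerate}
\item[(a)] There are $O(rR^2/\mu^2)$ records at scale $\mu$. They can be listed in time $\Ot(M_0+rR^2/\mu^2)$.
\item[(b)] The number of elements of $\mathcal G_\mu$ divisible by $m$ can be computed in time $\Oh(mM_0)$.
\item[(c)] A record at scale $2\mu$ has at most eight children at scale $\mu$, computable in polylogarithmic time. Every active record at scale $\mu$ is the child of an active record.
\end{enumerate}
\end{lemma}

We use two more multisets, both at scale $\lambda$. For $(i,j)\in E$ and a color $c$, let $\delta_{ijc}$ be the anchor of the record of color $c$ whose region contains $(i,j)$. Let $\mathcal E$ consist of all numbers $\delta_{ijc}-s$ with integer $|s|\le3\lambda$. Let $\mathcal M$ be the part of $\mathcal E$ for which $c$ is marked at row $i$. Then
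\begin{equation}\label{eq:sizes}
|\mathcal G_\mu|=O(rR^2/\mu),\qquad |\mathcal E|=O(qr\lambda),\qquad |\mathcal M|=O(q\Delta\lambda).
\end{equation}

Multiples of $m$ in these multisets are counted with a polynomial product. Given integer matrices $A',B'$ and any set of allowed pairs $(i,c)$, the numbers
\begin{equation}\label{eq:poly}
\#\{c:(i,c)\text{ is allowed and }A'_{ic}+B'_{cj}\equiv t\pmod m\}
\end{equation}
can be found for all $i,j,t$ in time $\Oh(mM_0)$. Indeed, replace each entry $x$ by the monomial $X^{x\bmod m}$, and put zero at the forbidden pairs. Multiply by evaluation and interpolation at $2m$ points of a prime field of size greater than $\max(r,2m)$, and reduce modulo $X^m-1$. With $A'=\lambda\lfloor A/\lambda\rfloor$ and $B'=\lambda\lfloor B/\lambda\rfloor$, summing \eqref{eq:poly} over $(i,j)\in E$ and $t=\lambda\lfloor C_{ij}/\lambda\rfloor+s$ counts the multiples of $m$ in $\mathcal E$ or in $\mathcal M$. The summation costs $O(q\lambda)$.

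\subsection{Deterministic selection and partial refinement}

The next lemma is the small-prime method of Jin et al.~\cite{JPSX}, as used in~\cite[Section 2.3]{dG}. We state it abstractly because it is needed again in Section~\ref{sec:filter}.

\begin{lemma}[Choosing a modulus]\label{lem:modulus}
Let $\mathcal Z_\nu$ be $O(\log N)$ multisets of integers whose sizes and elements are $N^{O(1)}$ in magnitude. Suppose an oracle returns the number $Y_\nu(m)$ of elements of $\mathcal Z_\nu$ divisible by $m$. Given $1\le F\le N^{O(1)}$, we can deterministically find $m$ with $F\le m=\Oh(F)$ such that each $\mathcal Z_\nu$ contains $\Oh(|\mathcal Z_\nu|/F)$ nonzero multiples of $m$. This takes $N^{o(1)}$ time and oracle calls, all with arguments $\Oh(F)$.
\end{lemma}

\begin{proof}
Discard empty multisets. Let $X_\nu(m)$ count the nonzero multiples of $m$ in $\mathcal Z_\nu$, so that $Y_\nu-X_\nu$ does not depend on $m$. Put $\Lambda=2^{\lceil\sqrt{\log N}\rceil}$, and let $p,p'$ range over the $\Theta(\Lambda/\log\Lambda)$ primes in $[\Lambda/2,\Lambda]$. A nonzero integer of magnitude $N^{O(1)}$ is divisible by an $O(\log N/\Lambda)$ fraction of them.

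Starting from $m_0=1$, we maintain $X_\nu(m_t)\le(2\theta)^t|\mathcal Z_\nu|$ for a suitable $\theta=O(\log^2N/\Lambda)$. Apply the preceding observation to $x/m_t$ for each element $x$ counted by $X_\nu(m_t)$. It shows that the average over $p$ of $\sum_\nu X_\nu(m_tp)/|\mathcal Z_\nu|$ is at most $\theta(2\theta)^t$. So some prime $p_*$ has $X_\nu(m_tp_*)\le\theta(2\theta)^t|\mathcal Z_\nu|$ for all $\nu$. Use the oracle to choose $p$ minimizing
\[
\max_\nu\frac{Y_\nu(m_tp)-\min_{p'}Y_\nu(m_tp')}{|\mathcal Z_\nu|}
=\max_\nu\frac{X_\nu(m_tp)-\min_{p'}X_\nu(m_tp')}{|\mathcal Z_\nu|}.
\]
Comparison with $p_*$ bounds both this objective and each $\min_{p'}X_\nu(m_tp')/|\mathcal Z_\nu|$ by $\theta(2\theta)^t$. Hence $m_{t+1}=m_tp$ satisfies the invariant.

Stop once $m_t\ge F$. Then $m_t\le F\Lambda$, $t=O(\sqrt{\log N})$, and $F(2\theta)^t\le(2\theta\Lambda)^t=N^{o(1)}$.
\end{proof}

Apply the lemma with $F=P$ to $\mathcal E$, $\mathcal M$, and all $\mathcal G_\mu$ with $\lambda\le\mu\le P$. This costs $\Oh(PM_0)$ and fixes a modulus $m$. By \eqref{eq:sizes}, scale $\mu$ has $\Oh(rR^2/(P\mu))$ active records.

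List all records at the largest scale $\mu\le P$. There are $O(rR^2/P^2)=O(N^{1.301})$ of them. Descend through the children of active records, and stop at scale $\lambda$. Call a triple $(i,j,c)$ with $(i,j)\in E$ active if its record at this scale is active. Since $\lambda=\Theta(R/K)$ and $rR=O(N)$, we have
\begin{align}
\#\{\text{active records}\}&=\Oh(NK/P)=\Oh(N^{1.383545}),\label{eq:n-records}\\
\#\{\text{active triples}\}&=\Oh(qr\lambda/P)=\Oh(N^{1.406615}),\label{eq:n-triples}\\
\#\{\text{active triples with $c$ marked at $i$}\}&=\Oh(q\Delta\lambda/P)=\Oh(N^{1.31115}).\label{eq:n-marked}
\end{align}
The bound \eqref{eq:n-records} also covers the cost of the descent.

\subsection{Exact correction through set disjointness}

The triples in \eqref{eq:n-triples} are too many to inspect. We isolate the marked ones with the following lemma, which is proved in Section~\ref{sec:filter}.

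\begin{lemma}[Disjointness filter]\label{lem:filter}
Consider $O(K)$ set systems. Each has a universe of at most $U$ elements and two consecutively indexed families $(S_i)$ and $(T_j)$ of nonempty subsets. Every set has size at most $V$, and every element belongs to $\Ot(\Delta)$ sets. Suppose we are given $w$ requests, each naming a pair $(S_i,T_j)$ in one system, and that $t$ of the requested pairs intersect. In deterministic time
\[
\Oh\bigl(N^{1.3943791}+wN^{0.010764}\bigr)
\]
we can find a sublist of at most $2t+1$ requests that includes all the intersecting ones.
\end{lemma}

There is one system for each strip. Its universe is the set of row blocks in that strip.

\emph{The first family.} For a color $c$ and one of its row intervals $I$ at scale $\lambda$, let $S_{c,I}$ be the set of blocks that meet $I$ and in which $c$ is marked. Empty sets are omitted. Column $c$ of $A$ grows by at most $\lambda-1$ on $I$, and by at least one on every marked block contained in $I$. At most two other blocks meet $I$, so $|S_{c,I}|\le\lambda+1\le V$. If column $c$ grows by $x\ge1$ on a block, that block meets at most $x+1\le2x$ intervals of color $c$. By \eqref{eq:blocked}, each block therefore lies in $O(\Delta)$ of these sets.

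\emph{The second family.} Group the cells of $E$ by their strip and by $\lfloor C_{ij}/\lambda\rfloor$. Build a two-dimensional range tree on each group. Every cell lies in $O(\log^2N)$ canonical subsets, and the cells of a group inside any rectangle form a disjoint union of $O(\log^2N)$ canonical subsets. Cut each canonical subset into \emph{parts} of $V$ cells, with at most one smaller part. For a part $F$, let $T_F$ be the set of blocks containing the rows of its cells. Then $|T_F|\le V$, and by \eqref{eq:blocked} each block lies in $\Ot(\Delta)$ of these sets.

\emph{The requests.} Let $(c,I,J,z)$ be an active record at scale $\lambda$ with $S_{c,I}\ne\emptyset$, and let its region contain $x$ cells of $E$. Since $I$ lies in one strip, a single range-tree query partitions these cells into $O(\log^2N)+x/V$ parts. Request $(S_{c,I},T_F)$ for each such part $F$. By \eqref{eq:n-records} and \eqref{eq:n-triples}, the number of requests, and the time to list them, is
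\[
w=\Oh\bigl(N^{1.383545}+N^{1.406615}/V\bigr)=\Oh(N^{1.383545}).
\]
The two sets of a request intersect exactly when $F$ contains a cell $(i,j)$ with $c$ marked at $i$. Every marked active triple arises in this way from exactly one request. Hence \eqref{eq:n-marked} gives $t=\Oh(N^{1.31115})$.

\begin{proof}[Proof of Lemma~\ref{lem:verifier}]
Run the filter. Its cost is $\Oh(N^{1.3943791}+N^{1.394309})$. For each remaining request, examine every cell $(i,j)$ of its part. Increase a counter $f_{ij}$ if $c$ is marked at $i$ and $(i,j,c)$ is a false match. This costs $\Ot((t+1)V)=\Oh(N^{1.36115})$. Every marked false match on $E$ is active, so it is counted exactly once.

Finally, use \eqref{eq:poly} with the unrounded operands, allowing only marked pairs. This gives the number of marked colors whose gap at $(i,j)$ is divisible by $m$. Subtracting $f_{ij}$ leaves $e_{ij}$.
\end{proof}

\subsection{Recovering the product on the requested cells}

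\begin{proof}[Proof of Theorem~\ref{thm:blocked}]
For $(i,j)\in E$, let $\bar\imath$ and $\bar\jmath$ be the last indices of the blocks containing $i$ and $j$. Apply Theorem~\ref{thm:old} to the last rows and last columns of the blocks. This gives all values $C^*_{\bar\imath\bar\jmath}$ in time $\Oh(T(M_1))$. Monotonicity gives $C^*_{\bar\imath\bar\jmath}\ge C^*_{ij}$.

We obtain candidates by halving, as in~\cite{dG}. The pair $\lfloor A/2\rfloor,\lfloor B/2\rfloor$ is monotone, and it is blocked because halving does not increase any difference in \eqref{eq:blocked}. Compute its product $C'$ on $E$ recursively, keeping the same upper bound $R$. The recursion ends when both operands vanish. Set
\[
\overline C_{ij}=\max\bigl(\{0\}\cup\{C'_{xy}:(x,y)\in E,\ x\le i,\ y\le j\}\bigr).
\]
This takes $O(ab)$ time. The matrix $\overline C$ is monotone, and it agrees with $C'$ on $E$ because the full product of a monotone pair is monotone. Thus $2\overline C$, $2\overline C+1$, and $2\overline C+2$ are candidates, and at each cell of $E$ one of them equals $C^*_{ij}$.

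For each candidate, run Lemma~\ref{lem:verifier} on $(A,B)$ and on the transposed instance $(B^{\mathsf T},A^{\mathsf T})$. At $(i,j)$, output the minimum of $C^*_{\bar\imath\bar\jmath}$ and the candidate values for which either count is positive. None of these numbers is below $C^*_{ij}$. Now take a color attaining $C^*_{ij}$. If it is marked at row $i$ or at column $j$, the correct candidate has a positive count. Otherwise its sum is the same at $(\bar\imath,\bar\jmath)$, so $C^*_{\bar\imath\bar\jmath}=C^*_{ij}$. The output is correct in both cases, and the recursion has $O(\log N)$ levels.
\end{proof}

\section{Threshold queries by virtual windows and two grids}\label{sec:thresholds}

A \emph{threshold query} gives an interval and an integer $k\ge1$, and asks whether some color occurs there at least $k$ times. We follow the reduction of~\cite[Section 3]{dG}, adding one step that makes the resulting product blocked. For each power of two $v\le n$, we treat together the queries with $v\le k<2v$.

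\subsection{Virtual occurrence windows}

For each $j\ge0$ and each color with at least $(j+1)v$ occurrences, form a \emph{window} from those occurrences whose ranks lie in $(jv,(j+3)v]$. There are $r\le n/v$ windows. Each has at most $3v$ positions, and each position lies in at most three windows. Any $k$ consecutive occurrences of a color, with $v\le k<2v$, lie in a common window. So a query is positive exactly when some window has at least $k$ positions in its interval.

This gives two elementary algorithms. Binary search in every window for every query takes $\Ot(n+Qn/v)$ time. Alternatively, list the $O(nv)$ runs of consecutive positions within windows. An offline dominance-maximum computation finds the longest run contained in each query, in total time $\Ot(nv+Q)$.

\subsection{The two grids}\label{sec:grids}

Put $d=0.39438$ and $h=1-d=0.60562$. View each query endpoint as a cut between array positions. Where several endpoints share a cut, insert blank positions to separate them. Blanks belong to no color or window, so no answer changes. The array now has length at most $2N$, and all endpoints are distinct.

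The \emph{fine grid} consists of the $O(N^h)$ cuts at multiples of $D=N^d$. Move the endpoints of each query inward to this grid, leaving an empty interior if they meet or cross. For the color at each of the at most $2D$ discarded positions, find its frequency in the original query by binary search. This costs $\Ot(N^{1+d})$ in total. Every other color has the same frequency in the query as in its interior. It therefore remains to test the nonempty interiors.

Let $F_c(x)$ be the number of positions of window $c$ before the cut $x$. For fine grid points $x,y$, put
\[
A_{xc}=F_c(x),\qquad B_{cy}=3v-F_c(y),
\]
with the columns of $B$ listed in decreasing order of $y$. This is a monotone pair with $R=3v$. For $x<y$, the largest number of positions of one window between $x$ and $y$ is $3v-C^*_{xy}$. Let $E$ be the set of cells given by the interiors.

The \emph{coarse grid} groups the fine grid into $O(N^g)$ blocks of at most $N^{h-g}$ consecutive points. A block spans $O(N^{d+h-g})=O(\Delta)$ positions, each lying in at most three windows. This gives the first condition in \eqref{eq:blocked}. The endpoints were distinct and moved by less than $D$, so only $O(\Delta)$ of them land in any block. This gives the second condition. The same reasoning applies to columns, and so the instance is blocked.

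\section{Rectangular multiplication and selected entries}\label{sec:algebra}

\subsection{The external rectangular multiplication theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Uzn}; over prime fields, \cite[Lemma 4.1]{dG}}]\label{thm:rect}
For every $\eps>0$, every prime $p$ exceeding a constant that depends only on $\eps$, and every $\beta\in[1/2,1]$, an $x\times\lceil x^\beta\rceil\times x$ product over $\mathbb F_p$ can be computed deterministically with $O_\eps(x^{1+\beta+1/(4\beta)+\eps})$ field operations.
\end{theorem}

This theorem is used only to bound $M_0$ and $M_1$. The rest of this section is independent of it.

\subsection{Selected entries of many thin products}

\begin{theorem}\label{thm:selected}
Let $u\ge2$, $M\ge u^{3.872}$, and $k\ge u^{3.56}$. Suppose we are given $k$ pairs of integer matrices of dimensions $M\times u$ and $u\times M$. Any $w$ prescribed entries of the $k$ products can be computed in deterministic time
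\[
\Ot\bigl(kM^2u^{-0.00135}+wu^{0.092}\bigr).
\]
\end{theorem}

\paragraph{A triangular identity.}
We use a variant of the Coppersmith--Winograd identity. For variables $x_0,\ldots,x_7$, define linear forms indexed by $\Sigma=\{0,1,\ldots,7,*\}$:
\[
\ell_0(x)=x_0,\qquad \ell_s(x)=x_0+x_s\quad(1\le s\le7),\qquad \ell_*(x)=\sum_{s=0}^7\ell_s(x).
\]
From the nine products $p_s=\ell_s(x)\ell_s(y)$, form nine outputs:
\begin{equation}\label{eq:identity}
\begin{aligned}
o_0&=p_0&&=x_0y_0,\\
o_s&=p_s-p_0&&=x_sy_0+x_0y_s+x_sy_s\qquad(1\le s\le7),\\
o_*&=8\sum_{s=0}^7p_s-p_*&&=8\sum_{s=1}^7x_sy_s-\Bigl(\sum_{s=1}^7x_s\Bigr)\Bigl(\sum_{s=1}^7y_s\Bigr).
\end{aligned}
\end{equation}
For the last line, note that the middle expression is unchanged when a constant is added to all of $\ell_0(x),\ldots,\ell_7(x)$, and likewise for $y$. We may therefore evaluate it at $x_0=y_0=0$.

Give the symbols $0$, $s\in\{1,\ldots,7\}$, and $*$ degrees $0$, $1$, and $2$, respectively. Order them partially by $0\prec s\prec *$. Degrees and the order extend coordinatewise to strings. We need two properties of \eqref{eq:identity}:
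\begin{enumerate}
\item[(i)] the output $o_z$ uses only products $p_{z'}$ with $z'\preceq z$;
\item[(ii)] every monomial $x_\xi y_\eta$ of $o_z$ satisfies $\deg\xi+\deg\eta\ge\deg z$.
\end{enumerate}

\paragraph{Independent products in a tensor power.}
Set
\[
(\zeta_0,\zeta_1,\zeta_2)=(0.1277,\ 0.7723,\ 0.1),\qquad \iota=\zeta_1/2+\zeta_2=0.48615.
\]
The corresponding entropies satisfy
\begin{equation}\label{eq:entropy}
H=-\sum_i\zeta_i\ln\zeta_i=0.6926228\ldots<0.69276\ldots=-\iota\ln\iota-(1-\iota)\ln(1-\iota).
\end{equation}
Let $L$ be divisible by $20000$. A \emph{pattern} is a triple $(I,J,Z)$ such that $I,J\in\{0,1\}^L$ each have $\iota L$ ones, and $Z=I+J$ has exactly $\zeta_iL$ entries equal to $i$ for $i=0,1,2$. A family of patterns $(I_t,J_t,Z_t)$ is \emph{free} if $I_t+J_{t'}=Z_{t''}$ implies $t=t'=t''$.

\begin{lemma}\label{lem:free}
There is a constant $L_0$ such that, for every multiple $L$ of $L_0$, a free family of size $k_0$ with $e^{(H-10^{-7})L}\le k_0\le e^{HL}$ can be listed in time $O(Lk_0)$.
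\end{lemma}

\begin{proof}
This is the hashing argument of~\cite{CW}. The number of possible $Z$ is $n_Z=e^{HL-o(L)}\le e^{HL}$, which gives the upper bound. Each $Z$ occurs in the same number $\delta$ of patterns. For large $L$, \eqref{eq:entropy} shows that there are more possible $I$ than $Z$. By symmetry, each $I$ and each $J$ then occurs in at most $\delta$ patterns.

Take a prime $p\in[6\delta,12\delta]$. By Behrend's theorem~\cite{Beh}, some $\mathcal B\subseteq\mathbb F_p$ of size $p^{1-o(1)}$ has no nonconstant three-term progression. Choose $b_1,b_2\in\mathbb F_p$ and $b\in\mathbb F_p^L$ uniformly, and hash the components of a pattern to
\[
b_1+b\cdot I,\qquad b_2+b\cdot J,\qquad (b_1+b_2+b\cdot Z)/2.
\]
The pattern survives if all three values lie in $\mathcal B$. The third is the average of the other two, so they must then be equal. A pattern therefore survives with probability $|\mathcal B|/p^2$. If two distinct patterns share a component, the survival of both imposes one further nontrivial linear equation on $b$. It has probability $|\mathcal B|/p^3$.

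Call a survivor isolated if it shares no component with another survivor. The expected number of isolated survivors is at least
\[
n_Z\delta\,\frac{|\mathcal B|}{p^2}\Bigl(1-\frac{3\delta}p\Bigr)=e^{HL-o(L)}.
\]
They form a free family, because any pattern assembled from their components also survives.

Fix $L_0$ large enough that such a family has size at least $e^{(H-10^{-7})L_0}$, and make this finite family part of the algorithm. Concatenating $L/L_0$ of its members in all possible ways gives the required free family.
\end{proof}

Put $m=7^{\zeta_1L/2}$ and $u_0=7^{\zeta_2L}$. We show that the $L$th tensor power of \eqref{eq:identity} computes $k_0$ independent products $X_tY_t$ of dimensions $m\times u_0\times m$.

For pattern $t$, call a coordinate a row, column, or inner coordinate according as $(I_t,J_t)$ has value $(1,0)$, $(0,1)$, or $(1,1)$ there. Index the matrices by strings over $\{1,\ldots,7\}$ on those coordinates. Let $\mathbf 1$ be the $7\times7$ all-ones matrix, and put $Y'_t=(\mathrm{Id}+\mathbf 1)^{\otimes\zeta_2L}Y_t$. Define arrays $x,y$ on $\{0,\ldots,7\}^L$ by
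\[
x_\xi=X_t[\xi_{\rm row},\xi_{\rm inner}]\quad\text{if }\deg\xi=I_t,\qquad
y_\eta=Y'_t[\eta_{\rm inner},\eta_{\rm column}]\quad\text{if }\deg\eta=J_t,
\]
with all other entries zero. Freeness makes the $I_t$ distinct and the $J_t$ distinct, so these arrays are well defined.

Let $z\in\Sigma^L$ have $\deg z=Z_t$, and consider a nonzero term $x_\xi y_\eta$ of $o_z$. Property (ii) gives $\deg\xi+\deg\eta\ge Z_t$ in every coordinate. Both sides have coordinate sum $2\iota L$, so they are equal. Freeness now gives $\deg\xi=I_t$ and $\deg\eta=J_t$. Reading the coefficients from \eqref{eq:identity}, and using $(8\,\mathrm{Id}-\mathbf 1)(\mathrm{Id}+\mathbf 1)=8\,\mathrm{Id}$, we obtain
\begin{equation}\label{eq:entry}
o_z=\bigl(X_t(8\,\mathrm{Id}-\mathbf 1)^{\otimes\zeta_2L}Y'_t\bigr)[z_{\rm row},z_{\rm column}]
=8^{\zeta_2L}\,(X_tY_t)[z_{\rm row},z_{\rm column}].
\end{equation}

The \emph{encoding} of $x$ is the table of all $9^L$ tensor-product forms $\ell_z(x)$. It takes $O(L9^L)$ operations to compute, by transforming one coordinate at a time. The same bound covers the computation of the $Y'_t$ and the encoding of $y$.

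\paragraph{Pruned decoding.}
Put $\Phi=H+\zeta_1\ln7$ and $\gamma=0.000263$.

\begin{lemma}\label{lem:prune}
Given the two encodings, any $w$ of the entries in \eqref{eq:entry} can be computed with
\[
L^{O(1)}\bigl(e^{(\Phi-\gamma)L}+we^{0.0178L}\bigr)
\]
operations.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of strings $z'$ with $z'\preceq z$ for some requested string $z$. A search that lowers one symbol at a time lists $\mathcal D$. Compute the products $p_{z'}$ on $\mathcal D$. Then apply the map from products to outputs in \eqref{eq:identity} to each of the $L$ coordinates in turn. By property (i), the new values on $\mathcal D$ depend only on the old values on $\mathcal D$. The whole computation thus costs $L^{O(1)}|\mathcal D|$.

To bound $|\mathcal D|$, use the product distribution $\rho$ on $\Sigma^L$ with
\[
\rho(0)=\zeta_0,\qquad \rho(s)=\zeta_1/7\quad(1\le s\le7),\qquad \rho(*)=\zeta_2.
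\]
Every requested string has probability $\rho(z)=e^{-\Phi L}$. At most $e^{(\Phi-\gamma)L}$ strings have probability at least $e^{-(\Phi-\gamma)L}$. Every other string $z'$ has $e^{\gamma L}\rho(z)/\rho(z')>1$. The number of those lying below a fixed requested $z$ is therefore at most
\[
\sum_{z'\preceq z}\Bigl(\frac{e^{\gamma L}\rho(z)}{\rho(z')}\Bigr)^{57}
=e^{57\gamma L}(1+\theta_1)^{\zeta_1L}(1+7\theta_2+\theta_1\theta_2)^{\zeta_2L},
\]
where
\[
\theta_1=\Bigl(\frac{\zeta_1}{7\zeta_0}\Bigr)^{57}<0.000241,\qquad
\theta_2=\Bigl(\frac{7\zeta_2}{\zeta_1}\Bigr)^{57}<0.00369.
\]
Since $\ln(1+x)\le x$, the logarithm of this bound is at most $(0.014991+0.000187+0.002584)L<0.0178L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selected}]
Let $L$ be the least multiple of $L_0$ with $u_0\ge u$, and pad the inner dimension with zeros. Then $u=\Theta(e^{\chi L})$, where $\chi=\zeta_2\ln7=0.1945910\ldots$. The hypotheses give $k_0=O(k)$ and $m=O(M)$.

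Split the instances into $O(k/k_0)$ groups of $k_0$. Split the rows, and also the columns, into $O(M/m)$ pieces of size $m$. In each group, encode every row piece and every column piece once. Up to a factor $L^{O(1)}$, this costs
\[
\frac k{k_0}\cdot\frac Mm\cdot9^L=kM^2\cdot\frac{9^L}{k_0mM}=O\bigl(kM^2e^{-0.000267L}\bigr).
\]
The last step uses
\[
\ln9-(H-10^{-7})-\tfrac12\zeta_1\ln7<0.753189,\qquad 3.872\chi>0.753456.
\]

Now apply Lemma~\ref{lem:prune} to each combination of a group, a row piece, and a column piece that contains a request. Since $e^{\Phi L}=e^{HL}m^2$, the first terms of that lemma sum to
\[
O\Bigl(\frac k{k_0}\cdot\frac{M^2}{m^2}\,e^{(\Phi-\gamma)L}\Bigr)=O\bigl(kM^2e^{-(\gamma-10^{-7})L}\bigr).
\]
The second terms sum to $we^{0.0178L}$. The claimed time follows from
\[
0.00135\chi<0.0002627<\gamma-10^{-7},\qquad 0.092\chi>0.0179.
\]
All coefficients are integers of magnitude $2^{O(L)}$, so every intermediate value has $O(\log N)$ bits.
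\end{proof}

\subsection{The disjointness filter}\label{sec:filter}

We merge sets with congruent indices, in the manner of a Bloom filter~\cite{Bloom}. The moduli are chosen by Lemma~\ref{lem:modulus}, with Theorem~\ref{thm:selected} as the oracle.

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Put $M=N^{0.453036}$. For moduli $m_1,m_2=\Oh(M)$, define two matrices in each system, with $x$ ranging over its universe:
\[
X[a,x]=\#\{i\equiv a\ (\mathrm{mod}\ m_1):x\in S_i\},\qquad
Y[x,b]=\#\{j\equiv b\ (\mathrm{mod}\ m_2):x\in T_j\}.
\]
The \emph{load} of a request $(S_i,T_j)$ is $(XY)[i\bmod m_1,\,j\bmod m_2]$. An intersecting pair always has positive load.

Building all the matrices costs $\Oh(KUM)=O(N^{1.06})$. We have $M\ge U^{3.872}$, since $3.872\cdot0.117=0.453024$, and also $K\ge U^{3.56}$. After padding, Theorem~\ref{thm:selected} computes all the loads in time
\begin{equation}\label{eq:loads}
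\Oh\bigl(KM^2U^{-0.00135}+wU^{0.092}\bigr)=\Oh\bigl(N^{1.37437905+0.02}+wN^{0.010764}\bigr).
\end{equation}
The first exponent is $0.488465+0.906072-0.00015795=1.39437905<1.3943791$.

A \emph{tuple} consists of a request $(S_i,T_j)$, indices $i',j'$ in the same system, and an element $x\in S_{i'}\cap T_{j'}$. There are $\Ot(wU\Delta^2)$ tuples. Among them, $\Ot(wV\Delta)$ have $i'=i$, and $\Ot(wV\Delta)$ have $j'=j$. The sum of all loads is the number of tuples with $m_1\mid i-i'$ and $m_2\mid j-j'$. Taking a modulus equal to $1$ removes the corresponding condition. Thus \eqref{eq:loads} supplies the oracle for each of the following three uses of Lemma~\ref{lem:modulus}, all with $F=M$. Write $W=w(U\Delta^2/M+V\Delta)$.
\begin{enumerate}
\item Choose an auxiliary modulus $m_0$ for the multiset of differences $i-i'$ over all tuples. Then $\Oh(W)$ tuples have $m_0\mid i-i'$, including all those with $i'=i$.
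\item Choose $m_2$ for two multisets of differences $j-j'$: one over all tuples, and one over the tuples with $m_0\mid i-i'$. By the first, $\Oh(W)$ tuples have $m_2\mid j-j'$. By the second, only $\Oh(W/M)$ of these have $i'=i$ and $j'\ne j$.
\item Choose $m_1$ for the differences $i-i'$ over the tuples with $m_2\mid j-j'$. Then $\Oh(W/M)$ tuples with $i'\ne i$ satisfy both divisibility conditions.
\end{enumerate}
For these $m_1,m_2$, tuples with $(i',j')\ne(i,j)$ contribute a total load of
\[
\Oh(W/M)=\Oh\bigl(wN^{-0.000002}+wN^{-0.008501}\bigr)\le w/2.
\]
A disjoint pair receives load only from such tuples. Deleting the requests of load zero therefore leaves at most $t+w/2$ requests, and it keeps every intersecting one. Repeat the procedure on the remaining list. After $\lceil\log_2w\rceil$ rounds, at most $2t+1$ requests remain. In total, the loads are computed $N^{o(1)}$ times.
\end{proof}

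\section{The all-scales running time}\label{sec:time}

Write $v=N^\alpha$. We show that every scale costs $\Oh(N^{1+d})$, where $1+d=\tau$. The boundary scan in Section~\ref{sec:grids} meets this bound.

\subsection{The outer scales}

For $\alpha\le d$, use the algorithm of cost $\Ot(nv+Q)$. For $\alpha\ge h$, use the one of cost $\Ot(n+Qn/v)$. Both take time $\Ot(N^{1+d})$.

\subsection{The intermediate scales}

Let $d\le\alpha\le h$. The instance of Section~\ref{sec:grids} has $r\le N^{1-\alpha}$, $R=3N^\alpha$, and $q\le N$. By Theorem~\ref{thm:rect}, a product with outer dimensions $O(N^y)$ has exponent at most
\[
M(y,\alpha)=y+1-\alpha+\frac{y^2}{4(1-\alpha)},
\]
provided that $(1-\alpha)/y\in[1/2,1]$. This condition holds in every case used below. The last two terms in Theorem~\ref{thm:old} then have exponents
\[
T_3(y,\alpha)=\frac{1+\alpha+2M(y,\alpha)}3,\qquad
T_2(y,\alpha)=\frac{1+\min(\alpha,1/2)+M(y,\alpha)}2.
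\]

Both $M$ and $T_3$ increase with $y$ and are convex in $\alpha$. Evaluating them at $y=h$ and $\alpha\in\{d,h\}$ gives $M<1.363$ and $T_3<1.374$ throughout. For $\alpha\le1/2$,
\[
T_2(y,\alpha)=1+\frac y2+\frac{y^2}{8(1-\alpha)}
\]
increases with $\alpha$. For $\alpha\ge1/2$, the function $T_2$ decreases with $\alpha$, because $M$ does.

For $\alpha\notin[0.4993,0.51]$, apply Theorem~\ref{thm:old} to the fine grid, so that $y=h$. For $\alpha\in[0.4993,0.51]$, the hypotheses of Theorem~\ref{thm:blocked} hold, and we apply it instead. There $M_0$ has exponent $M(h,\alpha)$ and $M_1$ has exponent $M(g,\alpha)$. By the monotonicity just noted, only the following rational numbers remain to be checked.
\[
\begin{array}{c|c|c}
\text{range of }\alpha&\text{largest exponent}&\text{upper bound}\\\hline
[d,\,0.4993]&T_2(h,\,0.4993)&1.3943758\\
{[0.51,\,h]}&T_2(h,\,0.51)&1.3913753\\
{[0.4993,\,0.51]}&T_2(g,\,1/2)&1.3943795\\
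{[0.4993,\,0.51]}&0.10492+M(h,\,0.4993)&1.3943715\\
{[0.4993,\,0.51]}&\text{disjointness filter}&1.3943791
\end{array}
\]
All are less than $1.39438$. Summing over the $O(\log N)$ scales shows that any batch of threshold queries is decided in deterministic time $N^{\tau+o(1)}$.

\section{From threshold decisions to frequencies and mode colors}

The last two reductions are from~\cite[Section 6 and Lemma 7.1]{dG}. We recall them to show that they apply with any exponent $\tau\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To compute frequencies, delete the first, third, fifth, \ldots\ occurrence of every color. Solve the projected queries recursively on the remaining array, which has at most half the length. An empty interval has frequency zero. The occurrences of a color inside an interval have consecutive ranks. So if a projected query has mode frequency $f$, the original has mode frequency $2f-1$, $2f$, or $2f+1$. Two threshold batches decide among these values. There are $O(\log N)$ levels, and all frequencies are found in time $N^{\tau+o(1)}$.

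To find the smallest mode, split the ordered palette into two halves. Compute the mode frequency of every query in the subarray formed by the lower half. If it equals the true mode frequency, the smallest mode is in that half. Otherwise it is in the upper half. Send each query to the corresponding subarray, and recurse until one color remains. At each of the $O(\log N)$ depths, the sizes $N_i$ of the subproblems sum to at most $N$. Hence $\sum_iN_i^{\tau+\eps}\le N^{\tau+\eps}$, and the total time is again $N^{\tau+o(1)}$.
\end{proof}

\paragraph{What remains open.}
With $\omega\le9/4$, the boundary scan and the square product at $\alpha=d$ contribute the exponent $\max\{1+d,\,9(1-d)/4\}\ge18/13=1.3846\ldots$ to this analysis. That is a natural next target, and we do not reach it. Our gain is limited by the saving $u^{0.00135}$ in Theorem~\ref{thm:selected}.

\end{document}
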